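# Forcing with copies of a countable scattered order of infinite rank is the collapse of the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurilić proved that the poset of copies of an infinite countable scattered linear order has a σ-closed atomless separative quotient, which identifies the forcing under CH. We prove in ZFC that, for every such order of infinite Hausdorff rank, the forcing is Col(ω₁,𝔠). For orders of finite rank the distributivity number is at least 𝔱, so the rank hypothesis cannot be weakened. It follows that all these posets are forcing equivalent if and only if 𝔥 = ω₁.

## 1. Introduction

Throughout, L is an infinite countable scattered linear order. A *copy* of L is a subset of L isomorphic to L. Let ℙ(L) be the set of copies ordered by inclusion, and let 𝔹_L be the Boolean completion of its separative quotient.

The algebra Col(ω₁,𝔠) is the completion of the tree of countable sequences of ordinals below 𝔠, ordered by reverse inclusion. The distributivity number 𝔥(𝔹) is the least size of a family of maximal antichains of 𝔹 with no common refinement. As usual, 𝔥 = 𝔥(P(ω)/Fin) and 𝔱 is the tower number. A preorder is κ-*closed* if every decreasing sequence in it of length less than κ has a lower bound in it.

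### Previous results

- Kurilić [K1] proved that ℙ(L) is homogeneous, atomless and of size 𝔠, and that its separative quotient is σ-closed. Hence, under CH, 𝔹_L ≅ ro(P(ω)/Fin) ≅ Col(ω₁,𝔠).
- For countable *ordinals*, he weakened CH to 𝔥 = ω₁ in [K2]. He also expressed the quotient through reduced powers of the algebras P(ω^δ)/I_{ω^δ}, where I_{ω^δ} is the ideal of sets of order type less than ω^δ. The later papers [K3, K4, K5] treat uncountable ordinals, monomorphic structures and reduced powers. For countable scattered orders they record these conditional identifications.
- Shelah and Spinas [SS] showed that 𝔥(𝔹_{ω+ω}) < 𝔥 is consistent.
- For L = ω² the quotient is (P(ω×ω)/(Fin×Fin))⁺. Szymański and Zhou showed that it is not ω₂-closed, and Dow showed that its distributivity number is 𝔠 if 𝔭 = 𝔠 (see [K5, §1] for both). Hernández-Hernández [H] showed that this number can be smaller than 𝔥.

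### New results

The main theorem determines the forcing with no hypothesis beyond ZFC.

**Theorem A.** *If L has infinite Hausdorff rank, then 𝔹_L ≅ Col(ω₁,𝔠).*

In particular, P(ω^δ)/I_{ω^δ} has distributivity number ω₁ and collapses 𝔠 to ω₁ whenever ω ≤ δ < ω₁. To my knowledge this is new even for ω^ω.

The second theorem shows that Theorem A is sharp. The rank rk, defined in §2, is a variant of the Hausdorff rank that ignores finite sums.

**Theorem B.**

1. *If rk L is finite, then 𝔹_L embeds completely into the completion of the full-support power ((P(ω)/Fin)⁺)^ω, and ro(P(ω)/Fin) embeds completely into 𝔹_L. Hence 𝔱 ≤ 𝔥(𝔹_L) ≤ 𝔥.*
2. *If rk L = 1, then 𝔹_L has a dense 𝔱-closed subset. If rk L ≥ 2, then 𝔹_L has no dense ω₂-closed subset.*

The case rk L = 1 is essentially in [K1]. The case L = ω² is close to the results of Dow and Szymański–Zhou. The contribution of Theorem B is that it covers all orders.

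**Corollary C.** *The following are equivalent:*

1. *𝔥 = ω₁.*
2. *The algebras 𝔹_L, for L infinite, countable and scattered, are all isomorphic.*
3. *𝔹_{ω^ω} ≅ ro(P(ω)/Fin).*

**Corollary D.** *If 𝔱 > ω₁, then 𝔹_L determines which of the three cases rk L = 1, 2 ≤ rk L < ω, rk L ≥ ω holds. If 𝔱 = 𝔠 > ω₁, for example under MA + ¬CH, then ℙ(L) preserves cardinals if and only if L has finite Hausdorff rank.*

The idea of Theorem A is visible in ω^ω. This order is a sum of ω^ω many intervals of type ω^{n+1}. Given countably many sets of type ω^n, we can pick one point from each interval so that the resulting copy is almost disjoint from all of them. This lets us build decreasing ω₁-sequences of copies whose n-th summands are pairwise almost disjoint, for every n. Such sequences have no lower bound.

For a general order, the sets containing no copy need not form an ideal. We therefore run the argument on a suitable subset of L and carry the remaining points along.

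## 2. Preliminaries

All linear orders below are countable. An *interval* is a convex subset. A sequence of sets is *monotone* if Y₀ < Y₁ < ⋯ or Y₀ > Y₁ > ⋯. For copies C and A, write C ≤\* A if every copy contained in C is compatible with A in ℙ(L). This is the order induced by 𝔹_L.

### Quoted results

**(K)** [K1, Theorem 1.2] The preorder (ℙ(L), ≤\*) is σ-closed.

**(L1)** [La1] Let Q be a better-quasi-order (bqo). Compare countable Q-labelled linear orders by order embeddings f satisfying label(x) ≤ label(f(x)) for all x. This quasi-order is a bqo.

**(L2)** [La2; see also M, §1] For each scattered L there is d < ω such that every colouring of L with finitely many colours takes at most d colours on some copy.

**(L3)** [La1; see K1, Fact 2.2] Every countable scattered order is a finite sum of members of ℋ. Here ℋ is the least class that contains the one-point order and is closed under ω-sums and ω\*-sums of sequences in which every term embeds into infinitely many terms.

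Finite quasi-orders are bqo, and every bqo is a well-quasi-order. We use three standard properties of well-quasi-orders.

- **(W1)** Every nonempty subset has a minimal element.
- **(W2)** In any infinite sequence, all but finitely many terms lie below infinitely many terms.
- **(W3)** Every nonempty family of downward closed sets has a member minimal under inclusion.

We also use that X + X does not embed into X when X is nonempty and scattered [K1, Fact 2.1].

### Rank

Declare rk Y ≥ 0 if Y is nonempty. Declare rk Y ≥ β+1 if Y has an infinite monotone sequence of subsets of rank at least β. For a limit λ, declare rk Y ≥ λ if rk Y ≥ β for all β < λ. Let rk Y be the largest β with rk Y ≥ β, and put rk ∅ = −1.

**(R1)** Rank is monotone under embeddings, and rk(Y ∪ Y′) = max(rk Y, rk Y′).

This follows by induction and the pigeonhole principle.

Suppose that Y is a sum of orders Y_n indexed by a subset of ℤ, and that a monotone sequence witnesses rk Y ≥ β+1. Its second term lies between two points of Y, so it meets only finitely many Y_n. By (R1), some Y_n has rank at least β. Thus rk Y ≤ sup_n(rk Y_n + 1). By Hausdorff's description of scattered orders, their ranks are therefore well defined. We also obtain:

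**(R2)** If Y is the union of a monotone sequence of nonempty sets Y_n of nondecreasing ranks, then rk Y = sup_n(rk Y_n + 1).

For example, rk ω^δ = δ.

The same bound shows that finite Hausdorff rank implies finite rk. Conversely, orders of rank 0 are finite. If rk Y = n > 0 is finite, call two points equivalent when the closed interval between them has rank less than n. The classes are intervals. There are finitely many of them, since otherwise rk Y ≥ n+1, and each is a ℤ-indexed sum of orders of rank less than n. By induction, Y has finite Hausdorff rank. So *rk L is finite exactly when the Hausdorff rank of L is finite.*

### Recognizing the collapse

The next lemma is the base-tree argument of Balcar, Pelant and Simon [BPS]; see also [BDH].

**Lemma 2.1.** *Let 𝔹 be a complete Boolean algebra with a σ-closed dense subset P of size at most 𝔠. Suppose there are maximal antichains 𝒜_α (α < ω₁) such that no nonzero element lies below a member of every 𝒜_α. Then 𝔹 ≅ Col(ω₁,𝔠).*

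*Proof.* Countably many maximal antichains have a common refinement, so we may assume that each 𝒜_α refines the earlier ones. Every nonzero element meets two members of some 𝒜_α.

Given p ∈ P, choose p_s ∈ P for s ∈ 2^{<ω} so that p_∅ = p, and p_{s0}, p_{s1} ≤ p_s lie below distinct members of some 𝒜_{α_s}. Lower bounds of the branches show that p meets 𝔠 members of 𝒜_α, where α = sup_s α_s. In particular, every nonzero element has a partition of size 𝔠. No antichain is larger than 𝔠.

Let P_α be the set of p ∈ P that meet 𝔠 members of 𝒜_α. Choose pairwise distinct a_p ∈ 𝒜_α, for p ∈ P_α, with p ∧ a_p ≠ 0. Extend {p ∧ a_p : p ∈ P_α} to a maximal antichain 𝒜′_α. Then ⋃_α 𝒜′_α is dense.

Now construct successively refining maximal antichains T_α ⊆ P. At stage α, the infima of the branches through (T_β)_{β<α} are nonzero by σ-closure, and they form a maximal antichain by distributivity. Partition each infimum into exactly 𝔠 elements of P, each below a member of 𝒜′_α. These elements form T_α.

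The union of the T_α is dense in 𝔹. It is isomorphic to the reversed tree of sequences in 𝔠 of countable successor length, which is dense in Col(ω₁,𝔠). ∎

## 3. Marked orders

A *marked order* is a pair (M,X), where M is a countable scattered order and X ⊆ M. An *embedding* f: (M,X) → (M′,X′) is an order embedding with f[X] ⊆ X′. Unmarked points may be sent to marked points. Write (M,X) ≤ (M′,X′) if such an embedding exists. By (L1), with the labels 0 < 1, this is a bqo. For an interval I of M, we abbreviate (I, X∩I) to (I,X).

A nonempty X ⊆ M is *indivisible in M* if, whenever X = X₁ ∪ ⋯ ∪ X_k, we have (M,X) ≤ (M,X_i) for some i.

The *regular* marked orders form the least class satisfying the following two conditions.

- (M,X) is regular if |X| = 1.
- (M,X) is regular if there is a monotone sequence of intervals I_n of M, whose union is an interval containing X, such that each (I_n,X) is regular and (I₀,X) ≤ (I₁,X) ≤ ⋯.

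Adding unmarked points at either end preserves regularity.

We show that indivisible sets can be replaced by regular ones. This is a marked version of Laver's analysis of indivisible order types in [La2]. We prove it in full because we must keep track of the unmarked points.

**Lemma 3.1.** *Every Y ⊆ M is a finite union of sets indivisible in M.*

*Proof.* Otherwise some ultrafilter U on Y contains no indivisible set. Choose X ∈ U with (M,X) minimal. If X = X₁ ∪ ⋯ ∪ X_k, then some X_i is in U. Since (M,X_i) ≤ (M,X), minimality gives (M,X) ≤ (M,X_i). So X is indivisible, a contradiction. ∎

For a marked order N, let Σ(N) be the class of marked orders that can be cut into finitely many intervals, each embeddable into N.

**Lemma 3.2.** *If N is regular and (M,X), (M,Y) ∈ Σ(N), then (M, X∪Y) ∈ Σ(N).*

*Proof.* We use induction on the construction of N = (M′,X′). After cutting M into finitely many intervals, we may assume that there are embeddings f: (M,X) → N and g: (M,Y) → N.

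If |X′| = 1, then X and Y have at most one point each. Cut M so that each part contains at most one point of X∪Y. On each part, X∪Y agrees with X or with Y, as required.

Otherwise let (I_n) witness the regularity of N. By symmetry assume that it is increasing, and put I = ⋃ I_n. Cutting M again, assume that each of f[M] and g[M] is contained in I or disjoint from I. If one of them is disjoint from I, then X or Y is empty and we are done.

So suppose that both lie in I. Write M as a finite sum or an ω-sum of intervals K_i, each bounded above in M. For each i there is n such that f[K_i] and g[K_i] lie in I₀ ∪ ⋯ ∪ I_n. Then (K_i,X) and (K_i,Y) belong to Σ((I_n,X′)). By the induction hypothesis, so does (K_i, X∪Y).

Thus (M, X∪Y) is a finite sum or an ω-sum of intervals, each of which embeds into (I_n,X′) for all large n. Hence (M, X∪Y) ≤ N. ∎

**Proposition 3.3.** *If X is indivisible in M, there is X′ ⊆ X such that (M,X′) is regular and (M,X) ≤ (M,X′).*

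*Proof.* We use induction on the order type of X under strict embeddability, for all M simultaneously. This relation is well founded by (L1). We may assume |X| > 1.

The set X is not a finite union of subsets Y with (M,X) ≰ (M,Y). So there is an ultrafilter U on X such that

$$(M,X)\le (M,Y)\quad\text{for all }Y\in U. \tag{1}$$

It is nonprincipal. Consider the initial segment

$$I=\{x\in M:\{y\in X:y>x\}\in U\}.$$

For x ∉ I we have {y ∈ X : y < x} ∈ U. Reversing the order if necessary, we may therefore assume that X∩I ∈ U. Then I has no maximum. Write I = J₀ + J₁ + ⋯ with nonempty intervals J_n. Every tail X ∩ ⋃_{k>n} J_k belongs to U.

By (1), the order X embeds into each of these tails. So it does not embed into any X∩J_n, since otherwise X+X would embed into X.

By Lemma 3.1, write each X∩J_n as a finite union of sets indivisible in J_n. Let ℰ be the family of all these sets, and define n(E) by E ⊆ J_{n(E)}. The induction hypothesis gives, for each E ∈ ℰ, a subset E′ ⊆ E such that

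$$N_E=(J_{n(E)},E')\ \text{ is regular and }\ (J_{n(E)},E)\le N_E .$$

Quasi-order ℰ by E ≼ F if and only if N_E ≤ N_F.

*A directed subfamily.* For x ∈ X∩I choose E(x) ∈ ℰ containing x. Call 𝒟 ⊆ ℰ *big* if {x : E(x) ∈ 𝒟} ∈ U. The big families form a nonprincipal ultrafilter on ℰ. By (W3), choose a big 𝒟 whose downward closure is minimal.

For E ∈ 𝒟, the downward closure of {F ∈ 𝒟 : E ⋠ F} omits E, so this family is not big. Hence {F ∈ 𝒟 : E ≼ F} is big. It follows that every finite subset of 𝒟 has infinitely many upper bounds in 𝒟.

*The regular set.* By (W2), fix m such that each J_n with n ≥ m embeds, as an unmarked order, into infinitely many J_k. Put J = ⋃_{n≥m} J_n.

Choose a sequence E₀ ≼ E₁ ≼ ⋯ cofinal in 𝒟 such that the numbers n_k = n(E_k) satisfy m ≤ n₀ < n₁ < ⋯. Put n_{−1} = m−1 and

$$G_k=\bigcup\{J_n:n_{k-1}<n<n_k\}.$$

By the choice of m, we can take each n_{k+1} so large that G_k embeds into G_{k+1}.

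Put I_k = G_k ∪ J_{n_k} and X′ = ⋃_k E′_k. The marked orders (I_k,X′) are regular and increasing, and ⋃ I_k = J. So (M,X′) is regular.

*The embedding.* Let Y = J ∩ ⋃𝒟, which belongs to U. We claim that, for each n ≥ m, the marked order (J_n,Y) embeds into (J_a ∪ ⋯ ∪ J_b, X′) for arbitrarily large a and suitable b.

If Y∩J_n is empty, this follows from the choice of m. Otherwise Y∩J_n is a finite union of sets E ∈ 𝒟. For large k, all of them satisfy (J_n,E) ≤ N_{E_k}. By Lemma 3.2, (J_n,Y) ∈ Σ(N_{E_k}). The claim follows because N_{E_k} ≤ (J_{n_l},X′) for all l ≥ k.

Embedding the J_n one after another gives (J,Y) ≤ (J,X′). Extend this embedding by the identity outside the interval J. By (1), we get (M,X) ≤ (M,Y) ≤ (M,X′). ∎

## 4. Copies with small intersections

Let (M,X) be regular, and fix witnesses for all steps of its construction. They give a countable well-founded tree of subsets of X, which we call *nodes*. Each node W comes with an interval I_W such that W = X ∩ I_W and (I_W,W) is regular.

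The root is X, with I_X = M, and the leaves are singletons. Every other node W is the union of the monotone sequence of its *children* W₀, W₁, …, whose intervals witness the regularity of (I_W,W).

The ranks of the children are nondecreasing, and rk W = sup_n(rk W_n + 1) by (R2). In particular, distinct nodes of equal rank are incomparable in the tree, so their intervals are disjoint.

Fix a nonprincipal ultrafilter ℱ on ω. For each node W, define an ultrafilter U_W on M that contains W. It is principal if W is a singleton. Otherwise,

$$Y\in U_W\iff \{n:Y\in U_{W_n}\}\in\mathcal F .$$

Let X^σ be the union of all nodes of rank exactly σ.

**Lemma 4.1.** *Let W be a node.*

*(a) If Y ∈ U_W, then (I_W,W) ≤ (I_W, W∩Y). In particular, rk Y ≥ rk W.*

*(b) If rk W ≥ σ, then X^σ ∈ U_W.*

*Proof.* Both parts are proved by induction on the tree.

(a) This is clear for leaves. Otherwise choose n₀ < n₁ < ⋯ with Y ∈ U_{W_{n_k}}. Then

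$$(I_{W_k},W_k)\le(I_{W_{n_k}},W_{n_k})\le(I_{W_{n_k}},W_{n_k}\cap Y).$$

Combine these embeddings, using the identity outside the interval ⋃_n I_{W_n}.

(b) If rk W = σ, then W ⊆ X^σ. If rk W > σ, then all but finitely many children of W have rank at least σ. ∎

The next lemma is the main step. Its point is that δ depends neither on n nor on ℬ.

**Lemma 4.2.** *Let (M,X) be regular, with rk X = γ a nonzero limit ordinal. There is δ < γ with the following property. For every countable family ℬ of subsets of M, there is an embedding f: (M,X) → (M,X) such that, for every child X_n of X,*

$$B\in\mathcal B\ \text{ and }\ \operatorname{rk}B\le\operatorname{rk}X_n\quad\Longrightarrow\quad \operatorname{rk}(f[X_n]\cap B)\le\delta .$$

*Proof.* **Step 1: the choice of δ.** For σ < γ, define a labelled order M_σ as follows. For each node W of rank σ, contract I_W to one point and label that point by the marked order (I_W,W). Label every other point of M by the unmarked one-point order.

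The labels lie in a bqo, so (L1) applies again. Apply (W2) to the orders M_σ along an increasing sequence cofinal in γ. This gives δ < γ such that M_δ embeds into M_σ, as a labelled order, for cofinally many σ < γ.

**Step 2: one bound on the ranks at a time.** Fix ℬ and n. We find an embedding g_n: (M,X) → (M,X) such that

$$\operatorname{rk}(g_n[X]\cap B)\le\delta\quad\text{for all }B\in\mathcal B\text{ with }\operatorname{rk}B\le\operatorname{rk}X_n. \tag{2}$$

List these sets B as B₀, B₁, …, adding empty sets if necessary. Choose σ with rk X_n < σ < γ and an embedding M_δ → M_σ. List the nodes of rank δ as W⁰, W¹, ….

The label of the point representing W^k has marked points. So this point is sent to a point representing a node S^k of rank σ, and (I_{W^k},W^k) ≤ (I_{S^k},S^k).

The set B₀ ∪ ⋯ ∪ B_k has rank less than σ. By Lemma 4.1(a), its complement belongs to U_{S^k}. Applying Lemma 4.1(a) to that complement, we obtain an embedding

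$$(I_{W^k},W^k)\longrightarrow\bigl(I_{S^k},\,S^k\setminus(B_0\cup\dots\cup B_k)\bigr).$$

Use these embeddings on the intervals I_{W^k}. Send every other point of M to its image in M_σ, or to any point of the corresponding interval if that image is a contracted point. The result is an embedding g: (M,X^δ) → (M,X) such that

$$g[X^\delta]\cap B_i\subseteq\bigcup_{k<i}g[W^k]\quad\text{for all }i .$$

The right side has rank at most δ. By Lemma 4.1, there is an embedding t: (M,X) → (M,X^δ). Then g_n = g∘t satisfies (2).

**Step 3: combining the embeddings.** Put I_n = I_{X_n} and I = ⋃ I_n. By symmetry assume I₀ < I₁ < ⋯.

The set g_n[X] ⊆ X has rank γ, whereas a finite union of children of X has smaller rank. So g_n[X] is cofinal in I. For m ≥ 1, the set g_n[I_m] lies between g_n[X_{m−1}] and g_n[X_{m+1}]. It is therefore contained in I and bounded above in I. For large m, it lies above any prescribed point of I.

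We can thus choose m_n > n recursively so that

$$g_0[I_{m_0}]<g_1[I_{m_1}]<\cdots .$$

Take embeddings s_n: (I_n,X_n) → (I_{m_n},X_{m_n}). Let f be g_n∘s_n on I_n and the identity outside I. Then f embeds (M,X) into itself, and f[X_n] ⊆ g_n[X]. Now apply (2). ∎

## 5. Proof of Theorem A

Assume that rk L is infinite.

**Lemma 5.1.** *There is a set Z ⊆ L of infinite rank with the following properties.*

*(Z1) For every copy C, there is an embedding e: L → C with e[Z] ⊆ Z.*

*(Z2) For every copy C and every finite colouring of L, there is a copy C′ ⊆ C such that C′∩Z is monochromatic.*

*Proof.* Let d be least as in (L2). Then there is a finite colouring of L under which every copy has at least d colours. Among the copies with exactly d colours, choose one that is minimal under colour-preserving embeddability, using (L1). Transfer its colouring to L.

We obtain a partition of L into nonempty sets Z₁, …, Z_d such that L embeds into each of its copies by a colour-preserving map. By (R1), some Z_i has infinite rank. Call it Z. Then (Z1) holds.

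For (Z2), apply (L2) inside C to the common refinement of the given colouring and the partition. We get a copy C′ ⊆ C with at most d refined colours. Since C′ meets all d sets Z_i, each C′∩Z_i is monochromatic. ∎

By (Z1) and (Z2), Z is indivisible in L. Proposition 3.3 gives a set X ⊆ Z with (L,X) regular, and an embedding h: (L,Z) → (L,X). Thus

$$\operatorname{rk}X=\operatorname{rk}Z=\gamma+r,$$

where γ is a nonzero limit ordinal and r < ω. Fix the nodes of X and their ultrafilters as in §4.

Call an embedding u: L → L *admissible* if u[X] ⊆ Z. Associate with it the copy A(u) = u[h[L]]. By (Z1), every copy contains u[L], and hence A(u), for some admissible u.

**Lemma 5.2.** *If u and v are admissible and A(u), A(v) are compatible, then u[X] ∩ v[X] ≠ ∅.*

*Proof.* Take a copy C ⊆ A(u) ∩ A(v). By (Z2), we may assume that C∩Z is contained in or disjoint from u[X], and likewise for v[X].

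The set (u∘h)^{−1}[C] is a copy, so it meets Z by (Z1). Hence C meets u[h[Z]], and u[h[Z]] ⊆ u[X] ⊆ Z. It follows that ∅ ≠ C∩Z ⊆ u[X]. In the same way, C∩Z ⊆ v[X]. ∎

### The antichains

Let 𝒱 be the countable set of nodes of rank γ. For V ∈ 𝒱, let δ_V < γ be given by Lemma 4.2 for (I_V,V). The *pieces* of an admissible u are the countably many sets u[V_k], where V ∈ 𝒱 and V_k is a child of V.

Say that u is *fresh* for a family ℬ of subsets of L if, for all V ∈ 𝒱, k < ω and B ∈ ℬ,

$$\operatorname{rk}B\le\operatorname{rk}V_k\quad\Longrightarrow\quad\operatorname{rk}(u[V_k]\cap B)\le\delta_V .$$

**Lemma 5.3.** *For every copy C and every countable ℬ, there is an admissible u that is fresh for ℬ and satisfies u[L] ⊆ C.*

*Proof.* Take an admissible e with e[L] ⊆ C. In each (I_V,V), V ∈ 𝒱, apply Lemma 4.2 to the family {e^{−1}[B] ∩ I_V : B ∈ ℬ}. The intervals I_V are pairwise disjoint. So the resulting embeddings, together with the identity elsewhere, form an embedding f: (L,X) → (L,X). Take u = e∘f. ∎

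We construct maximal antichains 𝒜_α of ℙ(L), for α < ω₁. Each A ∈ 𝒜_α will come with an admissible embedding u_{α,A} such that:

1. A = A(u_{α,A}).
2. For each β < α there is A_β ∈ 𝒜_β, necessarily unique, with A ≤\* A_β.
3. u_{α,A} is fresh for the family of all pieces of the embeddings u_{β,A_β}, β < α.

At stage α, the copies satisfying condition 2 form a dense open set by (K). For each such copy, the family in condition 3 is countable. By Lemma 5.3, the copies that satisfy all three conditions for some embedding are dense. Let 𝒜_α be a maximal antichain of such copies, and choose the embeddings.

### No copy lies below a member of every antichain

Suppose that C is a copy and that C ≤\* A_α ∈ 𝒜_α for every α < ω₁. Put u_α = u_{α,A_α}. For β < α, the copies A_α and A_β are compatible, so A_α ≤\* A_β by condition 2. Since rk u_β[V_k] = rk V_k, freshness gives

$$\operatorname{rk}\bigl(u_\alpha[V_k]\cap u_\beta[V_k]\bigr)\le\delta_V\qquad(\beta<\alpha<\omega_1,\ V\in\mathcal V,\ k<\omega). \tag{3}$$

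Fix an admissible c with c[L] ⊆ C. For nodes S and W, say that S *α-covers* W if

$$c^{-1}[u_\alpha[S]]\in U_W .$$

By Lemma 4.1(a), this implies rk S ≥ rk W.

**Claim 1.** *X α-covers X for every α.*

Otherwise, Lemma 4.1(a) gives an embedding t: L → L with t[X] ⊆ X ∖ c^{−1}[u_α[X]]. Then c∘t is admissible and A(c∘t) ⊆ C. Since C ≤\* A(u_α), the copies A(c∘t) and A(u_α) are compatible. But c[t[X]] is disjoint from u_α[X], contrary to Lemma 5.2.

**Claim 2.** *If S α-covers W and W is not a leaf, then infinitely many children of W are α-covered by children of S.*

The set of n with c^{−1}[u_α[S]] ∈ U_{W_n} is infinite. For each such n, the set c[W_n] meets u_α[S]. So for each such n except the least, c[W_n] lies between two points of u_α[S]. It then meets only finitely many terms of the monotone sequence (u_α[S_k])_k. Since U_{W_n} is an ultrafilter containing W_n, one of the sets c^{−1}[u_α[S_k]] belongs to it. This proves the claim.

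**Claim 3.** *For each i ≤ r, there is a node W of rank γ+(r−i) that, for uncountably many α, is α-covered by a node of the same rank.*

For i = 0 this is Claim 1. Suppose that W has the stated property and has rank σ+1. All but finitely many of its children have rank σ. By Claim 2, for each relevant α, one of these children is α-covered by a child of a node of rank σ+1. The covering child has rank at most σ, and it has rank at least σ because it covers. Uncountably many α give the same child of W. This proves the claim by induction.

Take i = r. Since 𝒱 is countable, there are W, V ∈ 𝒱 such that V α-covers W for uncountably many α.

The ranks of the children of W tend to γ, and δ_V < γ. So Claim 2 gives, for each of these α, a pair (n,k) such that rk W_n > δ_V and V_k α-covers W_n. Two ordinals β < α give the same pair. Then

$$c^{-1}\bigl[u_\alpha[V_k]\cap u_\beta[V_k]\bigr]\in U_{W_n}.$$

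By Lemma 4.1(a), the intersection u_α[V_k] ∩ u_β[V_k] has rank at least rk W_n > δ_V. This contradicts (3).

Thus no nonzero element of 𝔹_L lies below a member of every 𝒜_α. By (K) and Lemma 2.1, 𝔹_L ≅ Col(ω₁,𝔠). ∎

## 6. Finite rank

### A normal form for the forcing

For a preorder Q, let R(Q) consist of the functions from infinite subsets of ω into Q. Put p ≤ q if, for all but finitely many n ∈ dom p, we have n ∈ dom q and p(n) ≤ q(n). This is the usual presentation of a reduced power, as in [K2, K5].

If Q is separative, so is R(Q). Splitting domains shows that R(Q) is atomless. It is also σ-closed. Indeed, given p₀ ≥ p₁ ≥ ⋯, choose n₀ < n₁ < ⋯ such that

$$n_k\in\operatorname{dom}p_j\ \text{ and }\ p_k(n_k)\le p_j(n_k)\quad\text{for all }j\le k. \tag{4}$$

Then any q with domain {n_k : k < ω} and q(n_k) ≤ p_k(n_k) is a lower bound.

Define *reduced* orders M, and preorders T(M), recursively.

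- The one-point order is reduced, and its T is the one-point preorder.
- Let M₁, …, M_k (k ≥ 1) be reduced, with none embeddable into another. Then the ω-sum and the ω\*-sum of copies of M₁+⋯+M_k are reduced. For either sum M, put T(M) = ∏_{i≤k} R(T(M_i)).

In the second clause, rk M = max_i rk M_i + 1. By induction, there are finitely many reduced orders of each rank, up to isomorphism (compare [DMN]). If a reduced order is cut into finitely many intervals, it embeds into one of them.

Two orders are *equimorphic* if each embeds into the other.

**Proposition 6.1.** *If rk L is finite, then L is equimorphic to a sum N₁+⋯+N_m of reduced orders such that 𝔹_L ≅ ro(T(N₁)×⋯×T(N_m)).*

*Proof.* Let Q(M) = {A ⊆ M : M embeds into A}, ordered by inclusion. The poset ℙ(M) is dense in Q(M).

If M and M′ are equimorphic, then the part of Q(M) below a subset isomorphic to M′ is isomorphic to Q(M′), and vice versa. So each of the two completions is isomorphic to a relative algebra of the other. They are therefore isomorphic, by the Sikorski–Tarski Cantor–Bernstein theorem for σ-complete Boolean algebras.

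*Reduction to reduced orders.* We show by induction on rank that every M ∈ ℋ of finite rank is equimorphic to a reduced order. Suppose that M is infinite. Each of its summands embeds into infinitely many summands, and so has smaller rank than M. Up to equimorphism, the summands therefore form a finite set of reduced orders. Let M₁, …, M_k represent the maximal ones. Every summand embeds into some M_i, and every M_i embeds into infinitely many summands. So M is equimorphic to the corresponding sum of copies of M₁+⋯+M_k.

By (L3), we may now assume that L = N₁+⋯+N_m, with the N_i reduced and m least among all such sums equimorphic to L.

Given an embedding f: L → L, choose φ(i) such that N_i embeds into f[N_i] ∩ N_{φ(i)}. The map φ is nondecreasing, and L embeds into the sum of those N_j with j in its range. By the minimality of m, the map φ is onto, hence is the identity. Thus Q(L) ≅ ∏_i Q(N_i).

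*The forcing of a reduced order.* Let M be built from M₁, …, M_k, and let M_{i,n} be the n-th occurrence of M_i. We claim that

$$A\in Q(M)\iff\text{for each }i,\ M_i\text{ embeds into }A\cap M_{i,n}\text{ for infinitely many }n. \tag{5}$$

The implication from right to left is clear. Conversely, let f: M → A be an embedding. For n ≥ 1, the set f[M_{i,n}] lies between two points of M, so it meets finitely many summands. Its intersection with some M_{j,l} therefore contains a copy of M_i. By incomparability, j = i. Different n give different l, because M_i+M_i does not embed into M_i. This proves (5).

We now define recursively a dense set D(M) ⊆ Q(M) and a surjection ψ: D(M) → T(M) that preserves order and incompatibility. The one-point case is trivial. Otherwise, let A ∈ D(M) if every A∩M_{i,n} is empty or belongs to D(M_{i,n}), and for each i it is nonempty for infinitely many n. By (5), D(M) is dense. Let the i-th coordinate of ψ(A) be the function

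$$n\longmapsto\psi(A\cap M_{i,n}),$$

defined where the intersection is nonempty.

This map is onto and preserves order. If ψ(A) and ψ(B) are compatible, then by induction M_i embeds into A∩B∩M_{i,n} for infinitely many n, for each i. By (5), A and B are compatible. Hence Q(M) and T(M) have isomorphic completions. Taking products of these maps finishes the proof. ∎

### Dense closed subsets

The next lemma carries the Szymański–Zhou failure of ω₂-closure over to every dense subset of the completion.

**Lemma 6.2.** *Let Q and P be separative σ-closed preorders, with Q atomless. Then ro(R(Q)×P) has no dense ω₂-closed subset.*

*Proof.* Let D be a dense set of nonzero elements. We construct a decreasing sequence (p_α,s_α), α < ω₁, in R(Q)×P, and elements d_α ∈ D with

$$(p_{\alpha+1},s_{\alpha+1})\le d_\alpha\le(p_\alpha,s_\alpha).$$

We also construct w^β_ξ(n) ∈ Q, for β ≤ ξ < ω₁ and n ∈ dom p_β. We require:

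- **(i)** w^β_β(n) = p_β(n), and w^β_ξ(n) decreases as ξ increases.
- **(ii)** If β < ξ and n ∈ dom p_β ∩ dom p_ξ, then w^β_ξ(n) is incompatible with p_ξ(n).
- **(iii)** If α is a limit ordinal and n ∈ dom p_α, then the set of ξ < α for which p_ξ(n) is defined and compatible with p_α(n) is bounded in α.

Start with any condition. At stage α > 0, let w^β(n) be a lower bound of {w^β_ξ(n) : β ≤ ξ < α}, for each β < α and n ∈ dom p_β. We first choose a lower bound (q,s_α) of all earlier conditions.

If α = β+1, choose d_β ∈ D below (p_β,s_β), and then choose (q,s_α) ≤ d_β.

If α is a limit, let s_α be a lower bound of the earlier s_β. Take an increasing sequence (β_k) cofinal in α. Choose (n_k) as in (4) for the sequence (p_{β_k}), and define q on {n_k : k < ω} by q(n_k) = w^{β_k}(n_k). Then q is a lower bound of the earlier p_β. By (ii), q(n_k) is incompatible with every defined p_ξ(n_k) for β_k < ξ < α.

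Since Q is atomless, any two of its elements have incompatible extensions. Fix n ∈ dom q, and go through the countably many β < α with n ∈ dom p_β in a list of length at most ω. At each step, strengthen the current value of q(n) and the element w^β(n) so that they become incompatible. Let p_α(n) be a lower bound of the successive values of q(n).

Let w^β_α(n) be the resulting value of w^β(n), left unchanged if n ∉ dom q. Put w^α_α(n) = p_α(n). Then (i)–(iii) hold.

Suppose that the d_α have a nonzero lower bound. Then some p ∈ R(Q) lies below all p_α. For each limit α, choose n_α with p(n_α) ≤ p_α(n_α). On a stationary set E, the number n_α has a constant value n. The elements p_α(n), α ∈ E, are pairwise compatible. This contradicts (iii) at any α ∈ E that is a limit point of E. ∎

### Proof of Theorem B

(1) Let 𝔽 = ([ω]^ω, ⊆\*), and let 𝔽^ω be its full-support power. Both are 𝔱-closed.

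A *projection* π: S → Q is an order-preserving map that preserves the top element and has the following property: whenever q ≤ π(s), there is s′ ≤ s with π(s′) ≤ q. A projection induces a complete embedding of ro(Q) into ro(S).

If π: 𝔽^ω → Q is a projection, then so is the map

$$\mathbb F\times(\mathbb F^\omega)^\omega\to R(Q),\qquad (a,(s_n)_{n<\omega})\mapsto(\pi(s_n))_{n\in a}.$$

Indeed, suppose that p lies below the image of (a,(s_n)). Replace a by dom p. For all but finitely many n ∈ dom p, strengthen s_n so that its image lies below p(n). The new image lies below p.

The domain of this map is isomorphic to 𝔽^ω, and finite products of projections are projections. By induction, 𝔽^ω projects onto the product in Proposition 6.1. This gives the first embedding and the inequality 𝔱 ≤ 𝔥(𝔹_L).

Since L is infinite, that product has a factor of the form R(Q). The map p ↦ dom p projects R(Q) onto 𝔽. This gives the second embedding and the inequality 𝔥(𝔹_L) ≤ 𝔥.

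(2) If rk L = 1, the product in Proposition 6.1 is a finite power of 𝔽, so it is 𝔱-closed.

If 2 ≤ rk L < ω, the product has the form R(T(M))×P, where M is an infinite reduced order and P is separative and σ-closed. The preorder T(M) is separative, σ-closed and atomless, so Lemma 6.2 applies.

If rk L is infinite, then 𝔥(𝔹_L) = ω₁ by Theorem A. This excludes a dense ω₂-closed subset. ∎

## 7. Proofs of the corollaries

**Corollary C.** Assume 𝔥 = ω₁. By homogeneity, ro(P(ω)/Fin) has ω₁ maximal antichains such that no nonzero element lies below a member of each. Complete embeddings preserve this property, since they preserve maximal antichains and infima.

For L of finite rank, Theorem B(1), (K) and Lemma 2.1 now give 𝔹_L ≅ Col(ω₁,𝔠). Theorem A gives the same for L of infinite rank. So 1 implies 2.

Statement 2 implies 3 because 𝔹_ω = ro(P(ω)/Fin). Finally, 3 and Theorem A give 𝔥 = 𝔥(Col(ω₁,𝔠)) = ω₁. ∎

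**Corollary D.** Suppose 𝔱 > ω₁. By Theorems A and B, the algebra 𝔹_L has a dense ω₂-closed subset exactly when rk L = 1, and 𝔥(𝔹_L) = ω₁ exactly when rk L is infinite.

Now suppose 𝔱 = 𝔠 > ω₁. If rk L is finite, then ℙ(L) adds no sequences of ordinals of length less than 𝔠. Since it has size 𝔠, it preserves all cardinals. If rk L is infinite, it collapses 𝔠 to ω₁ by Theorem A. ∎

The finer classification within finite rank is not settled here. For example, these results do not decide whether 𝔹_{ω²} ≅ 𝔹_{ω³} under MA + ¬CH.
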